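\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\EndProof}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf A short proof of Markman's theorem on the integral cohomology of
moduli spaces of sheaves over Poisson surfaces\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\M$ be a smooth projective moduli space of stable sheaves on a symplectic
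or Poisson surface. Markman proved that $H^*(\M,\ZZ)$ is torsion free and is
generated by the Chern classes of the $K$-theoretic K\"unneth factors of a
universal class. We give a short proof, which includes the formula for the
diagonal and the case of a twisted universal sheaf. A partition of unity cancels
the group $\Ext^2$, after which the diagonal is computed by a transversal
section of a vector bundle. It follows that $H^*(\M,\ZZ)$ is a direct summand of
the cohomology of a product of Grassmannians and unitary groups.
\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

Let $S$ be a smooth connected complex projective surface with
$H^0(S,K_S^{-1})\neq 0$. Such a surface is called {\em Poisson}, and
{\em symplectic} if $K_S$ is trivial. Fix a primitive class $v$ of rank
$r\geq 0$ in the topological $K$-group $K^0(S)$. Fix also an ample line bundle
$H$ which is {\em $v$-generic}, meaning that no sheaf of class $v$ is strictly
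$H$-semi-stable. Let $\M$ be the Gieseker--Simpson moduli space of $H$-stable
sheaves of class $v$, and suppose that it is not empty. When $r=0$ we require,
as in \cite{markman-integral}, that $K_S^{-1}$ be trivial or ample, or else that
$E\otimes K_S$ be isomorphic to a proper subsheaf of $E$ for all $E\in\M$. Then
$\M$ is smooth and projective. We write $m$ for its dimension.

Universal sheaves exist locally on $\M$, and they glue up to scalars to a
twisted sheaf $\E$ on $S\times\M$. We will see that the twist is topologically
trivial. Each trivialization turns $\E$ into a {\em universal class}
$e\in K^0(S\times\M)$ (Definition \ref{def-e}). The class of an untwisted
universal sheaf, if there is one, is an example. Let $x_1,\dots,x_n$ be a
homogeneous basis of the free abelian group $K^*(S)=K^0(S)\oplus K^1(S)$. There
are unique classes $e_i\in K^*(\M)$, with $e_i$ of the same parity as $x_i$,
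such that
\begin{equation}
\label{eq-kunneth}
e \ = \ \sum_{i=1}^n x_i\otimes e_i.
\end{equation}
Their Chern classes $c_j(e_i)\in H^{2j}(\M,\ZZ)$ are indexed by integers if
$e_i$ is even, and by half-integers if $e_i$ is odd (section
\ref{sec-notation}). Our purpose is to give a simpler proof of Markman's
theorem.

\begin{thm}
\label{thm-main}
{\rm (\cite[Theorem 1]{markman-integral})}
Let $e$ be any universal class.
\begin{enumerate}
\item The classes $c_j(e_i)$ generate $H^*(\M,\ZZ)$ as a ring.
\item $H^*(\M,\ZZ)$ has no torsion.
\item $\M$ has no cohomology of odd degree when $H^1(S,\ZZ)=0$.
\end{enumerate}
\end{thm}

Like the original proof, ours goes through a formula for the diagonal
$\Delta\subset\M\times\M$. For finite CW-complexes $Y$, $Y'$ and classes
$y\in K^0(S\times Y)$, $y'\in K^0(S\times Y')$, put
\[
\kappa(y,y') \ := \ -\pi_!(y^\vee\cdot y') \ \in \ K^0(Y\times Y').
\]
The product is taken on $S\times Y\times Y'$, and $\pi_!$ is the push-forward
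along $S$. Let $\Ob$ be the vector bundle on $\M$ with fibers $\Ext^2(E,E)$, and
let $p_2:\M\times\M\to\M$ be the second projection.

\begin{thm}
\label{thm-diagonal}
Universal classes exist, and each of them satisfies
\[
[\Delta] \ = \ c_m\big(p_2^*\Ob+\kappa(e,e)\big)
\qquad\mbox{in } H^{2m}(\M\times\M,\ZZ).
\]
\end{thm}

Unless $\M$ parametrizes points of $S$, the bundle $\Ob$ is zero or a trivial
line bundle. So Theorem \ref{thm-diagonal} is the formula of Beauville and
Markman \cite{beauville,markman-diagonal,markman-integral}. It carries the main
difficulty of Theorem \ref{thm-main}, and we prove it in full. Three
observations replace the computations of the original argument.

\begin{itemize}
\item
The groups $\Ext^i(E,F)$ are computed by a complex of vector bundles
$V^0\to V^1\to V^2$ on $\M\times\M$. For symplectic $S$ the second map fails to
be surjective along $\Delta$. Markman deals with this by a blow-up, an
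elementary transformation, Riemann--Roch without denominators, and the excess
Porteous formula \cite[Lemma 4]{markman-diagonal}. We make the map surjective by
adding a summand to $V^1$, which a partition of unity allows. The symplectic and
the non-symplectic case then reduce to the same Euler class (Lemma
\ref{lemma-degeneracy}).
\item
The $e_i$ are classified by a map $f$ from $\M$ to a product $B$ of
Grassmannians and unitary groups. By naturality $[\Delta]$ comes from
$B\times\M$, so $f^*$ is a split surjection. The Chern class is never expanded,
and the integrality results for products of odd classes
\cite[Lemmas 21--23]{markman-integral} are not needed.
\item
Every universal class is the pullback of an algebraic family by a continuous
section of a projective bundle over $\M$. The twisted case follows by pulling
back. It requires neither the vanishing of $c_{m-1}$ nor the formula for
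tensoring a virtual bundle by a line bundle
\cite[Theorem 8(2) and Lemma 9]{markman-integral}.
\end{itemize}

{\bf Related works:}
Obtaining generators from the diagonal is the method of Ellingsrud and
Str{\o}mme \cite{ellingsrud-stromme} and of Beauville \cite{beauville}, who
apply Porteous' formula when $\Ext^2$ vanishes. The use of topological
$K$-theory is Markman's. So is the idea of trivializing the twist by means of a
class $x$ with $\chi(xv)=1$ \cite[Remark 18 and Lemma 28]{markman-integral},
which we follow in Lemma \ref{lemma-section}(1). Later extensions of the
diagonal formula, such as \cite{bulles,marian-zhao}, rely on the computation in
\cite{markman-diagonal}. Blow-ups are also used in the related calculation of
Kaledin, Lehn and Sorger \cite[Theorem 4.1]{kls}, and in the work of Dominguez
and Gholampour on general three-term complexes \cite{dominguez-gholampour}.

The closest precedent for our first observation is due to Gholampour and Thomas
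\cite[Section 6]{gholampour-thomas}. For ideal sheaves of points there is a
natural surjection $H^2(\OO_S)\to\Ext^2(I_1,I_2)$. They lift it to the complex
after passing to an affine bundle, and apply Porteous' formula to the cone.
Totaro \cite{totaro} combined their work with Markman's ideas to show that the
Hilbert schemes of points of any surface with torsion free cohomology have
torsion free cohomology. Lemma \ref{lemma-degeneracy} is a $C^\infty$ version of
this cancellation. It applies to general stable sheaves because $\Ext^2$ is
supported on the diagonal, so that an arbitrary extension from the diagonal will
do. As for the second observation, McGerty and Nevins
\cite[Section 2]{mcgerty-nevins} point out the analogous use of classifying
spaces for tensor products of vector bundles.

Section \ref{sec-untwisted} proves Theorem \ref{thm-diagonal} for an untwisted
universal sheaf, and deduces Theorem \ref{thm-main} from Theorem
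\ref{thm-diagonal}. Section \ref{sec-twisted} proves Theorem
\ref{thm-diagonal} in general.

\subsection{Notation}
\label{sec-notation}

All $K$-groups are topological, and cohomology has integer coefficients. A
coherent sheaf on a smooth projective variety has a class in $K^0$, defined by a
locally free resolution. The Poincar\'e dual of a closed complex submanifold $Z$
is written $[Z]$. Projective bundles parametrize lines. The letter $\pi$ denotes
any projection $S\times Y\to Y$, and $p_1,p_2$ are the projections of a product
of two spaces. We abbreviate $(\mathrm{id}_S\times f)^*$ to $f^*$. Continuous
vector bundles on manifolds, and isomorphisms between them, will be taken to be
$C^\infty$ when convenient.

Let $Y$ be a finite CW-complex. A class $y\in K^1(Y)$ is a reduced class
$\tilde y$ on the suspension $\Sigma(Y^+)$. For $j=\frac12,\frac32,\dots$, its
Chern class $c_j(y)\in H^{2j}(Y)$ is the desuspension of
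$c_{j+\frac12}(\tilde y)$.

The surface $S$ is K3, abelian, or birationally ruled, since its plurigenera
vanish when $K_S$ is not trivial. In each case $H_1(S,\ZZ)$ is free. Hence so is
$H^*(S)$, by universal coefficients and Poincar\'e duality. We use three
standard facts from topology.

\begin{description}
\item[(K1)] {\em K\"unneth theorem}
(\cite{atiyah-hirzebruch}, \cite[Corollary 2.7.15]{atiyah}).
Since $H^*(S)$ is free, $K^*(S)$ is free and $K^1(S)$ has rank $2b_1(S)$.
The exterior product $K^*(S)\otimes K^*(Y)\to K^*(S\times Y)$ is bijective.
\item[(K2)] {\em Riemann--Roch} \cite{bfm}.
Let $\chi:K^*(S)\to\ZZ$ be the push-forward to a point, which is zero on
$K^1(S)$. The push-forward $\pi_!:K^*(S\times Y)\to K^*(Y)$ is given by
$x\otimes y\mapsto\chi(x)y$. If $Y$ is a smooth projective variety and $C$ is a
bounded complex of coherent sheaves on $S\times Y$, then $\pi_![C]=[R\pi_*C]$.
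\item[(K3)] {\em Classifying spaces} \cite{atiyah,borel}.
A class of constant rank in $K^0(Y)$ is a pullback of a class $u$ on a complex
Grassmannian, where $u$ is the tautological bundle minus a trivial bundle. A
class in $K^1(Y)$ is a pullback of the class $u\in K^1(U(k))$ defined by the
identity map of a unitary group. In both cases the cohomology ring of the target
is torsion free and is generated by the $c_j(u)$. For $U(k)$ it is the exterior
algebra on $c_{\frac12}(u),\dots,c_{k-\frac12}(u)$, the cohomology suspensions
of the universal Chern classes.
\end{description}

The formula for $\pi_!$ in (K2) shows that, for all continuous maps $f$ and
$f'$,
\begin{equation}
\label{eq-natural}
(f\times f')^*\kappa(y,y') \ = \ \kappa(f^*y,f'^*y').
\end{equation}

\section{Generators from a universal sheaf}
\label{sec-untwisted}

Section \ref{sec-ext} collects what we need to know about $\M$. The class of the
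diagonal is computed in section \ref{sec-diagonal}, and the generators are read
off in section \ref{sec-classifying}.

\subsection{Extension groups of stable sheaves}
\label{sec-ext}

The following facts are standard \cite[Sections 1.2, 4.3 and 4.5]{huybrechts-lehn}.
The scheme $\M$ is projective. Its tangent space at $E$ is $\Ext^1(E,E)$, and it
is smooth at $E$ if $\Ext^2(E,E)=0$. For $E,F\in\M$, every non-zero homomorphism
$E\to F$ is an isomorphism, and $\Hom(E,E)=\CC$. Moreover, $\M$ is smooth if
$K_S$ is trivial \cite{mukai-symplectic}.

\begin{lemma}
\label{lemma-ext}
$\M$ is smooth of pure dimension, $\dim\Ext^2(E,E)$ is independent of $E\in\M$,
and $\Ext^2(E,F)=0$ for distinct points $E,F\in\M$.
\end{lemma}

\noindent{\bf Proof:}
A stable sheaf of dimension zero is the structure sheaf of a point. In that case
$\M=S$ and the lemma is clear, so assume that the sheaves have positive
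dimension. The Euler characteristic $\chi(E,E)$ depends only on $v$, so pure
dimensionality follows from the other assertions. Serre duality gives
\[
\Ext^2(E,F)^* \ = \ \Hom(F,E\otimes K_S),
\]
which settles the case of trivial $K_S$.

In the remaining cases $E\otimes K_S$ is isomorphic to a proper subsheaf of $E$.
If $r>0$, multiply by a non-zero section of $K_S^{-1}$. If $r=0$ and $K_S^{-1}$
is ample, use a section vanishing on no component of the support of $E$. One
exists because the anti-canonical system of a del Pezzo surface has no fixed
curve. Otherwise the claim is our assumption. A non-zero map $F\to E\otimes K_S$
would now give a non-zero map $F\to E$ which is not surjective, and there is
none. Thus $\Ext^2(E,F)=0$ for all $E,F\in\M$.
\EndProof

The top relative extension sheaf commutes with base change. Hence
$\Ob:=\mathcal{E}xt^2_\pi(\E,\E)$ is a vector bundle with fibers $\Ext^2(E,E)$.
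It is untwisted even if $\E$ is twisted, as the two twists cancel. For all
$E,F\in\M$ we have
\begin{equation}
\label{eq-chi}
\chi(E,F) \ = \ \chi(E,E) \ = \ 1-m+\mathrm{rank}(\Ob).
\end{equation}

\subsection{The diagonal as a degeneracy locus}
\label{sec-diagonal}

With section \ref{sec-twisted} in view, we allow a more general base than $\M$.
Let $P$ be a smooth projective scheme, and let $\F$ be a sheaf on $S\times P$,
flat over $P$, whose fibers belong to $\M$. Assume that the classifying morphism
$\phi:P\to\M$ is smooth. Then $Z:=P\times_\M P$ is smooth of codimension $m$ in
$P\times P$. Let $\F_1,\F_2$ be the two pullbacks of $\F$ to
$S\times P\times P$.

\begin{prop}
\label{prop-diagonal}
Let $T$ be a $C^\infty$ complex vector bundle on $P\times P$, of the same rank
as $\Ob$, with $T|_Z\cong\mathcal{E}xt^2_\pi(\F_1,\F_2)|_Z$. Then
\[
[Z] \ = \ c_m\big(T+\kappa([\F],[\F])\big).
\]
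\end{prop}

If $\E$ is an untwisted universal sheaf, take $P=\M$, $\F=\E$ and $T=p_2^*\Ob$.
This gives Theorem \ref{thm-diagonal} for $e=[\E]$.

The proposition rests on the next lemma. We regard tangent vectors as morphisms
from $D:=\Spec\CC[\epsilon]/(\epsilon^2)$.

\begin{lemma}
\label{lemma-degeneracy}
Let $X$ be a compact complex manifold and $Z$ a closed complex submanifold of
pure codimension $m$. Let $V^0\xrightarrow{a}V^1\xrightarrow{b}V^2$ be a complex
of holomorphic vector bundles of constant positive ranks on $X$, and let $T$ be
a $C^\infty$ complex vector bundle on $X$. Assume the following.
\begin{enumerate}
\item
$T-V^0+V^1-V^2$ has rank $m-1$.
\item
$b$ is surjective at each point outside $Z$, and $\coker(b|_Z)$ is a vector
bundle isomorphic to $T|_Z$.
\item
$a$ is injective at each point outside $Z$, and has a one-dimensional kernel at
each point of $Z$.
\item
If $\xi:D\to X$ is a tangent vector, and $\xi^*a$ annihilates a section of
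$\xi^*V^0$ which is non-zero modulo $\epsilon$, then $\xi$ is tangent to $Z$.
\end{enumerate}
Then $[Z]=c_m(T-V^0+V^1-V^2)$.
\end{lemma}

\noindent{\bf Proof:}
Lift the isomorphism $T|_Z\to\coker(b|_Z)$ to $V^2|_Z$. Using a partition of
unity, extend the lift to a $C^\infty$ homomorphism $\tau:T\to V^2$ over $X$. By
(2), the map
\[
(b,\tau) \ : \ V^1\oplus T \ \longrightarrow \ V^2
\]
is surjective at every point. Its kernel $G$ is therefore a $C^\infty$ vector
bundle, and $(a,0)$ maps $V^0$ into $G$. By (1), the rank of $G$ is
$d:=r_0-1+m$, where $r_0$ is the rank of $V^0$.

The rest is the usual proof of the simplest case of Porteous' formula. Let
$q:\PP(V^0)\to X$ be the projection. Restricting $a$ to $\OO(-1)$ gives a
holomorphic section $s$ of $q^*V^1(1)$, and $(s,0)$ is a $C^\infty$ section of
$q^*G(1)$. By (3), its zero set is the complex submanifold
$\widetilde Z:=\PP(\ker(a|_Z))$. This has codimension $d$, and $q$ maps it
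isomorphically onto $Z$.

At a point of $\widetilde Z$ over $z\in Z$, the derivative of $(s,0)$ is the
complex linear map $(ds,0)$, with values in the fiber of $q^*G(1)$. We claim
that its kernel is the tangent space of $\widetilde Z$. Suppose that
$ds(\eta)=0$. Then $s$ vanishes along $\eta:D\to\PP(V^0)$, so $dq(\eta)$ is
tangent to $Z$ by (4). After subtracting a vector tangent to $\widetilde Z$, we
may assume that $\eta$ lies in the vertical tangent space
$\Hom(\ker a_z,\,V^0_z/\ker a_z)$. There $ds$ is composition with $a_z$, which
is injective. The claim follows.

Comparing ranks, we see that the derivative is a complex linear isomorphism from
the normal bundle of $\widetilde Z$ onto $q^*G(1)|_{\widetilde Z}$. So the
section is transversal, and it gives $\widetilde Z$ the complex orientation.
Writing $h:=c_1(\OO(1))$, we obtain
\[
[\widetilde Z] \ = \ c_d(q^*G(1)) \ = \ \sum_{j=0}^d q^*c_j(G)\,h^{d-j}.
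\]
Now $q_*h^{r_0-1+i}=c_i(-V^0)$, by the formula for Segre classes
\cite[Sections 3.1 and 3.2]{fulton}. Therefore
\[
[Z] \ = \ \sum_j c_j(G)\,c_{m-j}(-V^0) \ = \ c_m(G-V^0).
\]
Finally, $G=T+V^1-V^2$ in $K^0(X)$.
\EndProof

\noindent{\bf Proof of Proposition \ref{prop-diagonal}:}
Represent $R\pi_*R\mathcal{H}om(\F_1,\F_2)$ by a bounded complex $V^\bullet$ of
vector bundles on $X:=P\times P$. By flatness and base change, for each morphism
$\xi:A\to X$ from an affine scheme we have
\begin{equation}
\label{eq-base-change}
H^i(\xi^*V^\bullet) \ = \ \Ext^i_{S\times A}(\xi^*\F_1,\xi^*\F_2),
\end{equation}
functorially in $A$. In particular the fibers of $V^\bullet$ are exact outside
degrees $0,1,2$. Hence $\coker(V^{-1}\to V^0)$ and $\ker(V^2\to V^3)$ are vector
bundles, and we may truncate $V^\bullet$ to a complex
$V^0\xrightarrow{a}V^1\xrightarrow{b}V^2$. Its Euler characteristic is the
constant (\ref{eq-chi}), so adding trivial acyclic complexes makes the three
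ranks constant and positive. By (K2),
\[
-V^0+V^1-V^2 \ = \ \kappa([\F],[\F]).
\]

It remains to check the assumptions of Lemma \ref{lemma-degeneracy}. Assumption
(1) is equation (\ref{eq-chi}). Assumption (2) follows from Lemma
\ref{lemma-ext} and the choice of $T$, since
$\coker(b)=\mathcal{E}xt^2_\pi(\F_1,\F_2)$. Assumption (3) is the description of
$\Hom(E,F)$ in section \ref{sec-ext}. By (\ref{eq-base-change}), a section as in
(4) is a homomorphism $\xi^*\F_1\to\xi^*\F_2$ on $S\times D$. Its reduction
modulo $\epsilon$ is non-zero, and so is an isomorphism. Both sheaves are flat
over $D$, so the homomorphism is itself an isomorphism, by the five lemma.
Isomorphic families have the same classifying morphism. Thus
$\phi p_1\xi=\phi p_2\xi$, which says that $\xi$ is tangent to $Z$.
\EndProof

\subsection{The classifying map}
\label{sec-classifying}

Here $e$ is an arbitrary universal class.

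\medskip
\noindent{\bf Proof of Theorem \ref{thm-main}, given Theorem \ref{thm-diagonal}:}
The class $e$ restricts to $v$ on each slice $S\times\{E\}$, so the even classes
$e_i$ have constant rank. By (K3), $e_i=f_i^*u_i$ for a continuous map
$f_i:\M\to B_i$, where $B_i$ is a Grassmannian if $e_i$ is even and a unitary
group if $e_i$ is odd. Put
\[
B:=\prod_{i=1}^n B_i, \qquad f:=(f_1,\dots,f_n):\M\to B, \qquad
u:=\sum_{i=1}^n x_i\otimes u_i\in K^0(S\times B).
\]
Then $f^*u=e$. By (K3) and the K\"unneth formula in cohomology, the ring
$H^*(B)$ is torsion free and is generated by the classes $c_j(u_i)$.

Consider the class
\[
\gamma \ := \ c_m\big(p_2^*\Ob+\kappa(u,e)\big) \ \in \ H^{2m}(B\times\M).
\]
Equation (\ref{eq-natural}) and Theorem \ref{thm-diagonal} give
$(f\times\mathrm{id})^*\gamma=[\Delta]$. Define an additive map
$\rho:H^*(\M)\to H^*(B)$ by $\rho(\alpha):=p_{1*}(\gamma\cup p_2^*\alpha)$.
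Here $p_{1*}$ is the slant product with the fundamental class of $\M$, so it
commutes with pullback in the first factor. Therefore
\[
f^*\rho(\alpha) \ = \ p_{1*}\big([\Delta]\cup p_2^*\alpha\big) \ = \ \alpha .
\]

Thus $f^*$ is surjective, which proves part 1, as $f^*c_j(u_i)=c_j(e_i)$. Also
$\rho$ embeds $H^*(\M)$ in a torsion free group, which proves part 2. If
$H^1(S)=0$, then $K^1(S)=0$ by (K1). In that case $B$ is a product of
Grassmannians and has no odd cohomology, which proves part 3.
\EndProof

\section{Generators when the universal sheaf is twisted}
\label{sec-twisted}

Only the general case of Theorem \ref{thm-diagonal} is left. In section
\ref{sec-section} we construct the universal classes and show that they are
pullbacks of an algebraic family. In section \ref{sec-pullback} we apply
Proposition \ref{prop-diagonal} to that family.

\subsection{Universal classes and continuous sections}
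\label{sec-section}

In the classical topology, $\M$ has an open cover $\{U_\alpha\}$ with universal
sheaves $\E_\alpha$ on $S\times U_\alpha$ and isomorphisms
$g_{\alpha\beta}:\E_\beta\to\E_\alpha$ on the overlaps
(\cite[Appendix]{mukai-bundles}, \cite[Section 4.6]{huybrechts-lehn}). Stable
sheaves are simple, so $g_{\alpha\beta}g_{\beta\gamma}g_{\gamma\alpha}$ is
multiplication by a $2$-cocycle $\theta_{\alpha\beta\gamma}$ with values in
$\OO_\M^*$. Local sheaves or bundles, with gluing maps obeying this rule, are
called {\em $\theta$-twisted}. We refine the cover freely. Twists multiply under
tensor product. The transition functions of a $\theta$-twisted topological line
bundle are a continuous cochain with coboundary $\theta$. Such a bundle
therefore exists if and only if $\theta$ has trivial class $[\theta]$ in
\[
H^2(\M,\mathcal{C}^*) \ \cong \ H^3(\M,\ZZ),
\]
where $\mathcal{C}^*$ is the sheaf of continuous $\CC^*$-valued functions.

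Let $\E:=(\E_\alpha,g_{\alpha\beta})$. For $k\gg 0$, the sheaf
$W_0:=\pi_*(\E\otimes H^k)$ is a $\theta$-twisted vector bundle of positive
rank, and $H^{-k}\boxtimes W_0\to\E$ is surjective. Repeating the construction
with the kernel gives a resolution
\[
0\to\E_2\to\E_1\to\E_0\to\E\to 0
\]
by $\theta$-twisted vector bundles. The term $\E_2$ is locally free because $\E$
is flat over $\M$ and $S$ is a smooth surface.

\begin{defi}
\label{def-e}
{\rm (cf.\ \cite[Definition 26]{markman-integral})
A {\em universal class} is a class
\[
e \ = \ \sum_{i=0}^2(-1)^i[\E_i\otimes\pi^*\Lambda^{-1}] \ \in \ K^0(S\times\M),
\]
where $\Lambda$ is a $\theta$-twisted topological line bundle on $\M$.}
\end{defi}

Let $W$ be the direct sum of $m+1$ copies of $W_0$. Scalars act trivially on
lines, so $\phi:P:=\PP(W)\to\M$ is an untwisted bundle of projective spaces. The
manifold $P$ is projective, since its relative anti-canonical bundle is
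relatively ample. The tautological line bundle $\OO(-1)\subset\phi^*W$ is
$\phi^*\theta$-twisted. Hence
\[
\F \ := \ \phi^*\E\otimes\pi^*\OO(1)
\]
is an untwisted coherent sheaf on $S\times P$, algebraic by GAGA. It is flat
over $P$, with classifying morphism $\phi$.

\begin{lemma}
\label{lemma-section}
\begin{enumerate}
\item
$\M$ carries a $\theta$-twisted topological line bundle.
\item
For each such bundle $\Lambda$, there is a continuous section $\sigma:\M\to P$
of $\phi$ with $\sigma^*\OO(-1)\cong\Lambda$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
1) By (K1), the structure sheaf $\OO_{\Delta_S}$ of the diagonal of $S\times S$
has class $\sum x_i\otimes y_i$ for some $y_i\in K^*(S)$. For $E\in\M$ we have
$E=Rp_{2*}(p_1^*E\otimes^L\OO_{\Delta_S})$, so (K2) gives
$v=\sum\chi(vx_i)\,y_i$. Only even $x_i$ contribute. Since $v$ is primitive, the
integers $\chi(vx_i)$ have greatest common divisor $1$. Hence $\chi(xv)=1$ for
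some $x\in K^0(S)$.

The class $y:=\pi_!(x\cdot[\F])\in K^0(P)$ restricts on each fiber of $\phi$ to
$\chi(xv)[\OO(1)]=[\OO(1)]$. So $c_1(y)$ restricts to the hyperplane class, and
$\phi^*:H^*(\M)\to H^*(P)$ is injective by the Leray--Hirsch theorem. But
$\phi^*[\theta]=0$, because $\OO(-1)$ is a $\phi^*\theta$-twisted line bundle.
Therefore $[\theta]=0$.

2) The bundle $W\otimes\Lambda^{-1}$ is untwisted, and its real rank exceeds
$2m$, the real dimension of $\M$. So it has a nowhere vanishing continuous
section. This embeds $\Lambda$ in $W$ as a line subbundle, whose fibers define
$\sigma$.
\EndProof

\subsection{Pulling back the class of the diagonal}
\label{sec-pullback}

\noindent{\bf Proof of Theorem \ref{thm-diagonal}:}
Universal classes exist by part 1 of Lemma \ref{lemma-section}. Let $e$ be the
one defined by $\Lambda$, and let $\sigma$ be as in part 2. The topological line
bundle $L:=\OO(1)\otimes\phi^*\Lambda$ on $P$ is untwisted, and $\sigma^*L$ is
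trivial. The sheaf $\F$ is resolved by the vector bundles
\[
\phi^*\E_i\otimes\pi^*\OO(1) \ \cong \
\phi^*(\E_i\otimes\pi^*\Lambda^{-1})\otimes\pi^*L .
\]
It follows that $\sigma^*[\F]=e$.

The two pullbacks of $\E$ agree over $Z=P\times_\M P$, and so do the two
pullbacks of $\Lambda$. Consequently, on $Z$ we have
\[
\mathcal{E}xt^2_\pi(\F_1,\F_2)
\ \cong \ p_2^*\phi^*\Ob\otimes p_1^*\OO(-1)\otimes p_2^*\OO(1)
\ \cong \ p_2^*\phi^*\Ob\otimes p_1^*L^{-1}\otimes p_2^*L .
\]
The last expression defines a vector bundle $T$ on all of $P\times P$, and
$(\sigma\times\sigma)^*T\cong p_2^*\Ob$. Since $\phi\times\phi$ is a holomorphic
submersion, Proposition \ref{prop-diagonal} gives
\[
(\phi\times\phi)^*[\Delta] \ = \ [Z] \ = \ c_m\big(T+\kappa([\F],[\F])\big).
\]
Pull back by $\sigma\times\sigma$. As $\phi\sigma=\mathrm{id}$, equation
(\ref{eq-natural}) turns this into
$[\Delta]=c_m\big(p_2^*\Ob+\kappa(e,e)\big)$.
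\EndProof

Together with section \ref{sec-classifying}, this proves Theorem
\ref{thm-main}.

\end{document}
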